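\documentclass[12pt, draftclsnofoot, onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\tier}{\mathrm{tier}}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}
\title{A Short Derivation of the Sojourn Time Distribution in Multi-Tier Cellular Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mobility management in a cellular network depends on the sojourn time, which is how long a moving user keeps the same base station (BS). Salehi and Hossain obtained its distribution and mean for multi-tier Poisson networks, whose cells need not be convex. The core of their result is the area swept by a moving disc of varying radius, which they computed through a case analysis, series expansions, and a limit of finite unions. In this paper, we prove their results in full generality by a single change of variables. Each point of the swept region is labelled by the position of the user when the disc first covers it, and by its direction from the user. The Jacobian of this labelling also tells which points are being covered for the first time. This gives one elementary formula for the growth rate of the area, valid for all transmit powers and bias factors. The area, the sojourn time distribution, and the mean sojourn time follow by integration. We also prove the identity that links the mean sojourn time to the known handoff rate, which the original analysis checked on a plot.
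\end{abstract}

\section{Introduction}

\subsection{Background and Related Work}

Adding small cells to a network shortens the time that a mobile user spends with each BS. This duration, the sojourn time, governs how often handoffs occur and how many of them are too brief to be useful. The first question needs only the mean of the sojourn time, while the second needs its distribution. For a user moving along a straight line, both are questions about the chords that the cells cut from that line.

When the BSs form a single homogeneous Poisson point process (PPP), the cells are convex Voronoi cells. Their contact and chord length distributions were studied in \cite{muche1992,heinrich1998} and applied to the sojourn time in \cite{lin2013}. For several tiers, \cite{bao2015} and \cite{fang2015} obtained the handoff rates. In particular, \cite{fang2015} computed, case by case, the initial growth rate of the region in which a competing BS causes a handoff. These rates determine the mean sojourn time, but they concern an infinitesimal displacement and do not give the distribution.

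The multi-tier distribution is due to Salehi and Hossain \cite{salehi2020}. They reduced it to the area of a union of discs centred along the path, and evaluated this area in their Theorem~1. The hard case is that of a competing tier weaker than the serving tier. There, \cite{salehi2020} expands the overlap of two neighbouring discs in power series, uses the motion of their intersection points to add up the resulting slivers, and passes to a Riemann integral. The four branches of the area formula are then differentiated to obtain the sojourn time distribution and, in their Theorem~2, the mean chord length. The same area formula was later applied to drone networks in \cite{salehi2020drone}. More recently, \cite{baccelli2025} used Palm calculus and the distance curve of each station to study inter-handover times in a different model, with moving stations and nearest-station association. We know of no simpler derivation of the multi-tier distribution than the one in \cite{salehi2020}.

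\subsection{Contributions}

The sojourn time distribution involves the growth rate of the swept area, and this rate is simpler than the area itself. We therefore reverse the order of \cite{salehi2020} and compute the rate first. This leads to the following results:
\begin{itemize}
\item We obtain the growth rate from one Jacobian and one exact quadratic identity (\textbf{Proposition~1}). The same argument covers stronger, equal, and weaker competing tiers, and it uses no series expansion or discretization.
\item We deduce the area formula of \cite{salehi2020} (\textbf{Theorem~1}), and its sojourn time distribution and mean (\textbf{Theorem~2}), under the same hypotheses. The four-branch area formula is never differentiated.
\item We prove that the integral in the mean sojourn time equals the integral in the handoff rate of \cite{bao2015} (\textbf{Corollary~1}).
\end{itemize}

Several ingredients are borrowed. The reduction to a void probability and the concavity argument in Section~IV-B are those of \cite{salehi2020}. The relation between contact and chord length distributions is standard \cite{chiu2013}. We reprove all three. Measuring a swept region through its advancing boundary is also a classical idea, and it underlies the hazard rate approach to contact distributions in \cite{hansen1999}. What we add is the observation that, in this model, the advancing part of the boundary is a single arc that can be read off from the Jacobian.

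Section~II fixes the model, and Section~III reduces the problem to geometry. Section~IV computes the swept area, and Section~V derives the sojourn time and the handoff rate. Section~VI checks the formulas on examples, and Section~VII concludes.

\section{System Model and Notations}

The BSs of tier $k\in\mathcal{K}=\{1,\dots,K\}$ form a homogeneous PPP $\Phi_k$ in $\mathbb{R}^2$ with intensity $\lambda_k>0$, and the tiers are independent. Tier $k$ has transmit power $P_k>0$ and bias factor $B_k>0$, and $\alpha>0$ is the path-loss exponent. The user travels along the horizontal axis at speed $v>0$. We index its position by distance, writing $p(s)=(s,0)$ with $s=vt\in\mathbb{R}$.

The strength of a BS $y\in\Phi_j$ at position $s$ is $B_jP_j\|y-p(s)\|^{-\alpha}$. A BS \emph{serves} $s$ if it is strictly stronger there than every other BS. Put
\[
\beta_{kj}=\left(\frac{B_kP_k}{B_jP_j}\right)^{1/\alpha},\qquad
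\mu_k=\sum_{j\in\mathcal{K}}\lambda_j\beta_{jk}^2 .
\]

The set of positions served by a given BS is open, because only finitely many BSs compete with it on a bounded interval. It is almost surely bounded, because a BS of the same tier with a larger (smaller) abscissa is stronger far to the right (left). The connected components of this set are called \emph{chords}. One BS may have several chords.

Let $\nu_k(z)$ be the mean number of tier-$k$ chords that are longer than $z\ge0$ and have their right endpoint in $[0,1)$. We will see that $0<\nu_k(0)<\infty$. The length $L$ of the typical chord, the sojourn time $S$, and the rate $H_k$ of handoffs out of tier-$k$ cells are defined as usual by
\begin{equation}
\mathbb{P}(L>z\mid\tier=k)=\frac{\nu_k(z)}{\nu_k(0)},\qquad S=\frac{L}{v},\qquad H_k=v\,\nu_k(0).
\label{eq:def}
\end{equation}
The time from $t=0$ until the first handoff is denoted by $\tilde S$. For $\tilde S$, and in $\mathbb{P}(\tier=k)$, the tier is that of the BS serving the origin. We write $\bar F$ for a complementary cumulative distribution function (CCDF), $|\cdot|$ for area, and $x^+=\max(x,0)$.

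For a BS at $b=(r_0\cos\theta,r_0\sin\theta)$ with $r_0>0$, let
\[
u(s)=s-r_0\cos\theta,\qquad r(s)=\|b-p(s)\|=\sqrt{r_0^2+s^2-2r_0s\cos\theta}.
\]
Then $(r^2)'=2u$ and $|u|\le r$. For $\beta>0$, let $D_\beta(s)$ be the closed disc with centre $p(s)$ and radius $r(s)/\beta$, and let
\[
\mathcal{A}_\beta(z)=\bigcup_{0\le s\le z}D_\beta(s).
\]
If $b$ belongs to tier $k$, then a tier-$j$ BS is at least as strong as $b$ at position $s$ exactly when it lies in $D_{\beta_{kj}}(s)$. The set $\mathcal{A}_{\beta_{kj}}(vT)$ is the one denoted by $\mathcal{A}_{kj}(r_0,\theta,v,T,\beta_{kj})$ in \cite{salehi2020}. Table~\ref{tab:notation} collects the symbols.

\begin{table}[!ht]
\centering
\caption{Main Symbols}
\label{tab:notation}
\begin{tabular}{|l|l|}
\hline
\textbf{Symbol} & \textbf{Meaning}\\ \hline
$p(s)$ & Position of the user after a distance $s=vt$\\ \hline
$r_0$, $\theta$ & Polar coordinates of the BS $b$\\ \hline
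$r(s)$, $u(s)$ & Distance and horizontal offset from $b$ to $p(s)$\\ \hline
$D_\beta(s)$, $\mathcal{A}_\beta(z)$ & Disc of competitors at $s$, and the region it sweeps over $[0,z]$\\ \hline
$\gamma(s)$, $w_\beta(s)$ & Half-angle of the advancing arc, and growth rate of the swept area\\ \hline
$\nu_k(z)$ & Intensity of tier-$k$ chords longer than $z$\\ \hline
$\tilde S$, $S$ & Time until the first handoff, and sojourn time\\ \hline
\end{tabular}
\end{table}

\section{Methodology of Analysis}

Let $G_k(z)=\mathbb{P}(\tier=k,\ v\tilde S>z)$ be the probability that one tier-$k$ BS serves all of $[0,z]$. The analysis has three steps:
\begin{itemize}
\item \textbf{Step 1}: Expressing $G_k$ through the swept areas.
\item \textbf{Step 2}: Expressing $G_k$ through the chords.
\item \textbf{Step 3}: Computing the growth rate of the swept area (Section~IV) and comparing the two expressions (Section~V).
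\end{itemize}

\subsection{Step 1 of Analysis}

A BS $b\in\Phi_k$ serves $[0,z]$ exactly when, for every $j$, no other tier-$j$ BS lies in $\mathcal{A}_{\beta_{kj}}(z)$. At most one BS does so, and hence $G_k(z)$ is the mean number of such BSs. The Mecke formula \cite[Ch.~4]{last2017} states that
\[
\mathbb{E}\sum_{b\in\Phi_k}g(b,\Phi_k\setminus\{b\})=\lambda_k\int_{\mathbb{R}^2}\mathbb{E}\,g(b,\Phi_k)\dd b
\]
for measurable $g\ge0$. With the void probabilities of the independent tiers and the symmetry $\theta\mapsto-\theta$, it gives
\begin{equation}
G_k(z)=2\lambda_k\int_0^\infty\!\!\int_0^\pi r_0\,e^{-\Lambda_k(z)}\dd\theta\dd r_0,
\qquad
\Lambda_k(z)=\sum_{j\in\mathcal{K}}\lambda_j\,|\mathcal{A}_{\beta_{kj}}(z)|.
\label{eq:void}
\end{equation}
Since $\Lambda_k(0)=\pi\mu_kr_0^2$, we have $\mathbb{P}(\tier=k)=G_k(0)=\lambda_k/\mu_k$.

\subsection{Step 2 of Analysis}

Describe each tier-$k$ chord by its right endpoint $x$ and its length $\ell$. By translation invariance, the mean measure of these pairs is ${\rm d}x\,Q_k({\rm d}\ell)$, where $Q_k((z,\infty))=\nu_k(z)$. This number is finite for $z>0$ because chords are disjoint, and it is right-continuous in $z\ge0$ by monotone convergence. A chord contains $[0,z]$ exactly when $z<x<\ell$, and at most one chord does. Therefore
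\begin{equation}
G_k(z)=\int_z^\infty\nu_k(x)\dd x .
\label{eq:chords}
\end{equation}

\section{The Geometric Step: Derivation of $|\mathcal{A}_\beta(z)|$}

As the disc moves, it gains new ground only along an arc of its boundary that faces the direction of motion. The next proposition gives the half-angle $\gamma(s)$ of this arc and the rate at which the arc sweeps area. We extend $\arccos$ continuously to $\mathbb{R}$, so that it equals $\pi$ below $-1$ and $0$ above $1$.

\begin{Proposition}
Let $\beta>0$ and $c=\frac12(1-\beta^2)^+$. For every $z\ge0$,
\begin{equation}
|\mathcal{A}_\beta(z)|=\frac{\pi r_0^2}{\beta^2}+\int_0^z w_\beta(s)\dd s,
\label{eq:area}
\end{equation}
where
\begin{equation}
w_\beta(s)=\frac{2}{\beta^2}\bigl[\beta r(s)\sin\gamma(s)+u(s)\gamma(s)\bigr]\ge0,
\qquad
\gamma(s)=\arccos\frac{cs-u(s)}{\beta r(s)}.
\label{eq:w}
\end{equation}
\end{Proposition}
\begin{IEEEproof}
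The proof is given in \textbf{Appendix~A}.
\end{IEEEproof}

This proposition is all that Section~V needs. The rest of this section puts the area in the form stated in \cite{salehi2020}.

\subsection{Case I: $\beta>1$}

Here $c=0$ and $|u|\le\beta r$, so $\gamma=\pi-\arccos\frac{u}{\beta r}$ and
\begin{equation}
w_\beta=\frac{\pi(r^2)'}{\beta^2}+\frac{2}{\beta^2}\left[\sqrt{\beta^2r^2-u^2}-u\arccos\frac{u}{\beta r}\right].
\label{eq:case1}
\end{equation}

\subsection{Case II: $\beta\le1$}

A point $y$ lies in $D_\beta(s)$ exactly when
\begin{equation}
q_y(s):=\beta^2\|y-p(s)\|^2-r(s)^2\le0 .
\label{eq:q}
\end{equation}
The coefficient of $s^2$ in $q_y$ is $\beta^2-1\le0$. Thus $q_y$ is concave, its minimum on $[0,z]$ is at an endpoint, and $\mathcal{A}_\beta(z)=D_\beta(0)\cup D_\beta(z)$.

These two discs meet, since both contain $b$. The first lies in the second when $r(z)\ge r_0+\beta z$, and the second lies in the first when $r(z)\le r_0-\beta z$. For $\beta<1$ and $z>0$, squaring turns these conditions into $z\ge z_+$ and $z\le z_-$, respectively, where
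\[
z_\pm=2r_0\,\frac{\cos\theta\pm\beta}{1-\beta^2}.
\]
The second squaring is reversible because $z\le z_-$ implies $z\le 2r_0/(1+\beta)\le r_0/\beta$. If $z_-<z<z_+$, or if $\beta=1$, then $|r(z)-r_0|\le\beta z$ and the two circles meet. Two such discs, with radii $a_1,a_2$ and centres $z$ apart, overlap in a lens of the familiar area
\begin{align*}
V(a_1,a_2,z)={}&a_1^2\arccos\frac{z^2+a_1^2-a_2^2}{2za_1}+a_2^2\arccos\frac{z^2+a_2^2-a_1^2}{2za_2}\\
&-\frac12\sqrt{\bigl((a_1+a_2)^2-z^2\bigr)\bigl(z^2-(a_1-a_2)^2\bigr)},
\end{align*}
which is read as $0$ when $a_2=0$.

\subsection{Explicit Expression for $|\mathcal{A}_\beta(z)|$}

\begin{Theorem}[Salehi and Hossain]
Let $z=vT>0$. If $\beta>1$, then
\begin{equation}
|\mathcal{A}_\beta(z)|=\frac{\pi r(z)^2}{\beta^2}
+\frac{2}{\beta^2}\int_0^z\left[\sqrt{\beta^2r(s)^2-u(s)^2}-u(s)\arccos\frac{u(s)}{\beta r(s)}\right]{\rm d}s .
\label{eq:thm1}
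\end{equation}
If $\beta\le1$, then
\[
|\mathcal{A}_\beta(z)|=
\begin{cases}
\pi r_0^2/\beta^2, & \text{if }\beta<1\text{ and }z\le z_-,\\
\pi r(z)^2/\beta^2, & \text{if }\beta<1\text{ and }z\ge z_+,\\
\pi\bigl(r_0^2+r(z)^2\bigr)/\beta^2-V\bigl(r_0/\beta,\,r(z)/\beta,\,z\bigr), & \text{otherwise.}
\end{cases}
\]
\end{Theorem}
\begin{IEEEproof}
For $\beta>1$, insert \eqref{eq:case1} in \eqref{eq:area}. For $\beta\le1$, apply inclusion--exclusion to the two discs of Case~II.
\end{IEEEproof}

Taking $s/z$ as the variable of integration in \eqref{eq:thm1} gives the expression in \cite[Theorem~1]{salehi2020}. Although we do not need it, the integral is elementary. With $\eta=r_0\sin\theta>0$ and $R=\sqrt{\beta^2r^2-u^2}$, twice the integrand has the antiderivative
\[
uR-r^2\arccos\frac{u}{\beta r}+\eta^2\sqrt{\beta^2-1}\,\arsinh\frac{u\sqrt{\beta^2-1}}{\beta\eta}.
\]
Indeed, the three terms have derivatives $2R-\beta^2\eta^2/R$, \ $\eta^2/R-2u\arccos\frac{u}{\beta r}$, and $(\beta^2-1)\eta^2/R$.

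\section{Main Results on Sojourn Time and Handoff Rate}

\subsection{Conditional Distribution and Mean of Sojourn Time}

By \textbf{Proposition~1}, $\Lambda_k'=\sum_j\lambda_jw_{\beta_{kj}}\ge0$. Hence \eqref{eq:void} and Tonelli's theorem give $G_k(0)-G_k(z)=\int_0^zf_k(x)\dd x$, where
\begin{equation}
f_k(z)=2\lambda_k\int_0^\infty\!\!\int_0^\pi r_0\sum_{j\in\mathcal{K}}\lambda_jw_{\beta_{kj}}(z)\,e^{-\Lambda_k(z)}\dd\theta\dd r_0 .
\label{eq:f}
\end{equation}
For $0<\theta<\pi$, the integrand is continuous in $z$. Moreover, $w_\beta(z)\le2(\beta+\pi)(r_0+z)/\beta^2$ and $\Lambda_k(z)\ge\pi\mu_kr_0^2$. By dominated convergence, $f_k$ is finite and continuous on $[0,\infty)$. Comparison with \eqref{eq:chords} shows that $\nu_k=f_k$ almost everywhere. Both functions are right-continuous, so
\begin{equation}
\nu_k(z)=f_k(z)\qquad\text{for every }z\ge0 .
\label{eq:nu}
\end{equation}
It only remains to evaluate the normalizing constant $f_k(0)$.

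\begin{Theorem}[Salehi and Hossain]
For $\beta>0$, let
\[
\mathcal{I}(\beta)=\frac{1}{\beta^2}\int_{\Theta_\beta}\frac{\beta^2+1-2\cos^2\theta}{\sqrt{\beta^2-\cos^2\theta}}\dd\theta,
\qquad
\Theta_\beta=\{\theta\in(0,\pi):|\cos\theta|<\beta\}.
\]
For every $k\in\mathcal{K}$ and $T\ge0$,
\begin{align}
\bar F_{\tilde S}(T\mid\tier=k)&=2\mu_k\int_0^\infty\!\!\int_0^\pi r_0\,e^{-\Lambda_k(vT)}\dd\theta\dd r_0,
\label{eq:first}\\
\bar F_S(T\mid\tier=k)&=2\mu_k\,\mathbb{E}[L\mid\tier=k]\int_0^\infty\!\!\int_0^\pi r_0\sum_{j\in\mathcal{K}}\lambda_jw_{\beta_{kj}}(vT)\,e^{-\Lambda_k(vT)}\dd\theta\dd r_0,
\label{eq:ccdf}\\
\mathbb{E}[L\mid\tier=k]&=v\,\mathbb{E}[S\mid\tier=k]=\frac{\pi\sqrt{\mu_k}}{\sum_{j\in\mathcal{K}}\lambda_j\,\mathcal{I}(\beta_{kj})}.
\label{eq:mean}
\end{align}
\end{Theorem}
\begin{IEEEproof}
The evaluation is carried out in \textbf{Appendix~B}.
\end{IEEEproof}

Equation \eqref{eq:mean} is \cite[Theorem~2]{salehi2020}. Equations \eqref{eq:first} and \eqref{eq:ccdf} are the two CCDFs of \cite[Section~V-A]{salehi2020}, with the single expression \eqref{eq:w} in place of the four-branch derivative of the area. Their complements at $T=z/v$ are the linear contact and chord length distribution functions of tier $k$.

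\subsection{Handoff Rate}

The handoff rates of \cite{bao2015} are written in terms of
\[
\mathcal{F}(\beta)=\frac{1}{\beta^2}\int_0^\pi\sqrt{\beta^2+1-2\beta\cos\psi}\dd\psi .
\]
The equality $\mathcal{I}=\mathcal{F}$ is observed on a plot in \cite{salehi2020}. It is a form of Landen's classical transformation of elliptic integrals. In our coordinates it amounts to exchanging the order of two integrations.

\begin{Corollary}
For every $\beta>0$, $\mathcal{I}(\beta)=\mathcal{F}(\beta)$. Consequently,
\[
H_k=\frac{v\lambda_k}{\pi\mu_k^{3/2}}\sum_{j\in\mathcal{K}}\lambda_j\,\mathcal{F}(\beta_{kj})
=\frac{\mathbb{P}(\tier=k)}{\mathbb{E}[S\mid\tier=k]}.
\]
\end{Corollary}
\begin{IEEEproof}
At $s=0$, \eqref{eq:w} can be written as $w_\beta(0)=r_0\beta^{-2}\int_{-\pi}^{\pi}(\beta\cos\varphi-\cos\theta)^+\dd\varphi$. Integrate over $\theta\in[-\pi,\pi]$, use \eqref{eq:B1}, and put $\varphi=\theta+\psi$:
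\[
4\beta^2\,\mathcal{I}(\beta)=\int_{-\pi}^{\pi}\!\int_{-\pi}^{\pi}\bigl(\beta\cos(\theta+\psi)-\cos\theta\bigr)^+\dd\theta\dd\psi .
\]
The expression in parentheses is a sinusoid in $\theta$ with amplitude $\sqrt{\beta^2+1-2\beta\cos\psi}$. Its positive part integrates to twice that amplitude, so the right side is $4\beta^2\mathcal{F}(\beta)$. The formulas for $H_k=v\nu_k(0)$ now follow from \eqref{eq:B2} and \eqref{eq:mean}.
\end{IEEEproof}

\subsection{Unconditional Distribution and Mean of Sojourn Time}

\begin{Corollary}
With $H=\sum_kH_k$, we have $\bar F_S(T)=\sum_k\bar F_S(T\mid\tier=k)\,H_k/H$ and $\mathbb{E}[S]=1/H$.
\end{Corollary}
\begin{IEEEproof}
Counting the chords of all tiers gives $\bar F_S(T)=\sum_k\nu_k(vT)/\sum_k\nu_k(0)$, which is the first formula. Integrating over $T$ and using \eqref{eq:chords} gives $\mathbb{E}[S]=\sum_kG_k(0)/H$. Finally, $\sum_k\lambda_k/\mu_k=1$ by the definition of $\mu_k$.
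\end{IEEEproof}

\section{Examples and Numerical Checks}

The following checks play no part in the proofs.

\subsection{Swept Area}

Let $\theta=\pi$ and $\beta>1$, so that the user moves straight away from the BS. Then $u=r=r_0+s$, and $\gamma=\arccos(-1/\beta)$ is constant. With $a_1=r_0/\beta$ and $a_2=r(z)/\beta$, \textbf{Proposition~1} gives
\[
|\mathcal{A}_\beta(z)|=(\pi-\gamma)a_1^2+\gamma a_2^2+\sqrt{\beta^2-1}\,(a_2^2-a_1^2).
\]
This is the area of the convex hull of the first and last discs (two sectors and two trapezoids), as it must be when the radius grows linearly.

\subsection{Mean Sojourn Time}

For one tier, $\mathcal{I}(1)=4$ gives the known rate $H=4v\sqrt{\lambda_1}/\pi$ \cite{lin2013}. The two-tier example of \cite{salehi2020} has $\lambda_1=0.002$, $\lambda_2=0.005$, $\beta_{12}=2^{-1/4}$, and $v=5$. Here $\mathcal{I}(\beta_{12})\approx5.27$ and $\mathcal{I}(\beta_{21})\approx3.13$, so the mean sojourn times are about $1.74$ and $1.92$. The handoff rates are $H_1\approx0.13$ and $H_2\approx0.41$, in agreement with the values reported there.

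\section{Conclusion}

We have given a short proof of the sojourn time results of Salehi and Hossain for multi-tier Poisson networks. Because the cells are not convex, each competing BS must be compared with the serving BS along the whole path. That comparison is a quadratic in the position of the user, and its slope at a root is a constant multiple of the Jacobian of the moving circle. One change of variables therefore gives the growth rate of the swept area for every pair of tiers. The area, the distribution and mean of the sojourn time, and the handoff rate all follow from this rate.

\section*{Appendix A: Proof of Proposition~1}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Parametrize the boundary of $D_\beta(s)$ by
\[
\Psi(s,\varphi)=p(s)+\frac{r(s)}{\beta}(\cos\varphi,\sin\varphi),\qquad|\varphi|\le\pi .
\]
If $b$ lies on the path, we omit the one value of $s$ with $r(s)=0$, whose circle is a single point. Then $\Psi$ is smooth and $\gamma$ is continuous. Since $rr'=u$, the Jacobian determinant of $\Psi$ is $J/\beta^2$, where
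\[
J(s,\varphi)=\beta r(s)\cos\varphi+u(s).
\]

Let $y=\Psi(s,\varphi)$ with $s>0$. Call $y$ \emph{new at $s$} if it lies in none of the earlier discs $D_\beta(s-h)$, $0<h\le s$. With $q_y$ as defined in \eqref{eq:q}, this means that $q_y(s-h)>0$ for all such $h$. Expanding the two squared distances, with $r=r(s)$ and $u=u(s)$, gives the exact identity
\begin{align}
q_y(s-h)&=\bigl(r^2+2h\beta r\cos\varphi+\beta^2h^2\bigr)-\bigl(r^2-2hu+h^2\bigr)\nonumber\\
&=2h\left[J(s,\varphi)-\tfrac12(1-\beta^2)h\right].
\label{eq:key}
\end{align}
The supremum of $\frac12(1-\beta^2)h$ over $0<h\le s$ is $cs$. So $y$ is new if $J>cs$, and it is not new if $J<cs$. By the definition of $\gamma$,
\begin{equation}
|\varphi|<\gamma(s)\ \Longrightarrow\ \Psi(s,\varphi)\text{ is new at }s\ \Longrightarrow\ |\varphi|\le\gamma(s).
\label{eq:new}
\end{equation}

Each $y\in\mathcal{A}_\beta(z)\setminus D_\beta(0)$ is new at exactly one $s\in(0,z]$, namely the first positive zero of $q_y$. Hence \eqref{eq:new} shows that $\Psi$ maps the open set
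\[
U=\{(s,\varphi):0<s<z,\ |\varphi|<\gamma(s)\}
\]
injectively into $\mathcal{A}_\beta(z)\setminus D_\beta(0)$. It also shows that every point missed has $s=z$ or $|\varphi|=\gamma(s)$. Such points lie in a smooth image of a null set, so they have area zero. On $U$ we have $J>cs\ge0$, and the change of variables formula gives
\[
|\mathcal{A}_\beta(z)|-\frac{\pi r_0^2}{\beta^2}
=\int_0^z\!\int_{-\gamma(s)}^{\gamma(s)}\frac{\beta r(s)\cos\varphi+u(s)}{\beta^2}\dd\varphi\dd s .
\]
The inner integral is nonnegative and equals $w_\beta(s)$. \hfill\IEEEQED

\section*{Appendix B: Proof of Theorem~2}
\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}

At $s=0$, \eqref{eq:w} reads $w_\beta(0)=2r_0\beta^{-2}(\beta\sin\gamma-\gamma\cos\theta)$ with $\gamma=\arccos(\cos\theta/\beta)$. As a function of $\theta\in[0,\pi]$, $\gamma$ is continuous and nondecreasing. On either side of the interval $\Theta_\beta$ it is constant, equal to $0$ or $\pi$ when $\beta<1$, while $\Theta_\beta=(0,\pi)$ when $\beta\ge1$. On $\Theta_\beta$,
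\[
\beta\sin\gamma=\sqrt{\beta^2-\cos^2\theta},\qquad
\frac{{\rm d}\gamma}{{\rm d}\theta}=\frac{\sin\theta}{\sqrt{\beta^2-\cos^2\theta}}.
\]
Integrate $-\gamma\cos\theta$ by parts over $[0,\pi]$. The boundary terms vanish with $\sin\theta$, so
\begin{equation}
\int_0^\pi w_\beta(0)\dd\theta
=\frac{2r_0}{\beta^2}\int_{\Theta_\beta}\left[\sqrt{\beta^2-\cos^2\theta}+\frac{\sin^2\theta}{\sqrt{\beta^2-\cos^2\theta}}\right]{\rm d}\theta
=2r_0\,\mathcal{I}(\beta).
\label{eq:B1}
\end{equation}
Since $\int_0^\infty r_0^2e^{-\pi\mu_kr_0^2}\dd r_0=1/(4\pi\mu_k^{3/2})$, equations \eqref{eq:f} and \eqref{eq:nu} yield
\begin{equation}
\nu_k(0)=f_k(0)=\frac{\lambda_k}{\pi\mu_k^{3/2}}\sum_{j\in\mathcal{K}}\lambda_j\,\mathcal{I}(\beta_{kj})\in(0,\infty).
\label{eq:B2}
\end{equation}
Recall that $G_k(0)=\lambda_k/\mu_k$. By \eqref{eq:def} and \eqref{eq:chords}, $\mathbb{E}[L\mid\tier=k]=G_k(0)/\nu_k(0)$, which is \eqref{eq:mean}. The CCDF of $\tilde S$ is $G_k(vT)/G_k(0)$, which is \eqref{eq:first}. The CCDF of $S$ is $f_k(vT)/\nu_k(0)=\mathbb{E}[L\mid\tier=k]\,f_k(vT)/G_k(0)$, which is \eqref{eq:ccdf}. \hfill\IEEEQED

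\end{document}
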